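\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fk}{\mathfrak k}
\nc{\fl}{\mathfrak l}\nc{\fc}{\mathfrak c}\nc{\fu}{\mathfrak u}
\nc{\fm}{\mathfrak m}\nc{\fj}{\mathfrak j}\nc{\fs}{\mathfrak s}
\nc{\fp}{\mathfrak p}\nc{\fn}{\mathfrak n}\nc{\fz}{\mathfrak z}
\nc{\hfg}{\widehat{\fg}}\nc{\cfg}{\check{\fg}}
\nc{\bC}{\mathbb C}\nc{\bV}{\mathbb V}\nc{\bM}{\mathbb M}
\nc{\bB}{\mathbb B}\nc{\bF}{\mathbb F}\nc{\bA}{\mathbb A}
\nc{\cK}{\mathcal K}\nc{\cZ}{\mathcal Z}\nc{\cA}{\mathcal A}
\nc{\cL}{\mathcal L}\nc{\cE}{\mathcal E}\nc{\cG}{\mathcal G}
\nc{\sa}{\mathsf a}
\nc{\ppt}{(\!(t)\!)}\nc{\bbt}{[\![t]\!]}
\nc{\modd}{\textrm{-}\mathrm{mod}}
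\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{The adjoint conductor in the local geometric Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formal degree conjecture predicts that the Artin conductor of the adjoint of a Langlands parameter can be read off from volumes of compact open subgroups. We prove a geometric analogue for every simple group. If a critical level module whose central character is an oper is twisted equivariant for a compact open subgroup of the loop group, then the adjoint Artin conductor of the oper is at most twice the index of the subgroup. The bound is attained for every oper whose connection is irreducible, or more generally regular, and for every oper when the group is $\mathrm{SL}_n$.
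\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Conductors in the arithmetic theory}
Consider a non-Archimedean local field with residue field $\mathbb F_q$. For $\mathrm{GL}_n$, the Artin conductor of a Langlands parameter is the level of the newform of the corresponding generic representation \cite{JPSS}. The dual of a general simple group has no standard representation, but it always has the adjoint one, and the conductor of $\Ad\varphi$ also has an automorphic meaning.

According to the conjecture of Hiraga, Ichino and Ikeda \cite{HII} (see also \cite{GR}), the formal degree of a discrete series representation $\pi$ with parameter $\varphi$ is $q^{a/2}$, up to $L$-values and factors coming from finite groups. Here $a$ is the Artin conductor of $\Ad\varphi$. If $\pi$ contains a character of a compact open subgroup $K$, then its formal degree is at most $1/\vol(K)$, with equality when $\pi$ is induced from this character. For such induced representations the conjecture says, to leading order in $q$, that
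\[
\boxed{\begin{matrix}\textrm{least value of $-2\log_q\vol(K)$ such that}\\ \textrm{$\pi$ contains a character of $K$}\end{matrix}}
\;=\;\boxed{\textrm{Artin conductor of $\Ad\varphi$.}}
\]

\subsection{The geometric dictionary}
Frenkel and Gaitsgory \cite{FG} attach a categorical representation of the loop group to every oper on the punctured disk. For $\mathrm{GL}_n$, Kamgarpour \cite{Ka} defined a conductor of this category and proved that it is at least the irregularity of the oper. He left open what the geometric Artin conductor should be, and whether there is a version of his theorem for other groups. We treat both questions through the adjoint representation, using the following translation.
\[
\begin{tabular}{|c|c|}\hline
\textbf{Arithmetic} & \textbf{Geometry}\\\hline
parameter $\varphi$ & formal $\check G$-connection $\sigma$\\\hline
Artin conductor & irregularity $+$ rank $-\dim H^0$\\\hline
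$-\log_q\vol(K)$ & codimension of $K$ relative to $G\bbt$\\\hline
$K$-eigenvector & twisted $K$-equivariant object\\\hline
\end{tabular}
\]
The left-hand box above then becomes an invariant of categorical representations, which we call the \emph{adjoint conductor}.

\subsection{Informal version of the main result}
The precise statement is in \S\ref{ss:main}.

\begin{thm}
For every simple group $G$ and every oper, with underlying connection $\sigma$,
\[
\boxed{\begin{matrix}\textrm{adjoint conductor of the}\\ \textrm{categorical representation}\end{matrix}}
\;\geq\;\boxed{\textrm{Artin conductor of $\Ad\sigma$.}}
\]
Equality holds if $\sigma$ is irreducible, or more generally regular. For $G=\mathrm{SL}_n$ it always holds.
\end{thm}

There is no restriction on the slopes of $\sigma$ or on the choice of oper structure.

\subsection{Earlier work and further remarks}
The estimates of \cite{BD}, \cite{CK} and \cite{Ka} control the pole orders of the coefficients of an oper. These pole orders do not determine $\Irr(\Ad\sigma)$, which depends on the differences between the exponents of $\sigma$, and they do not determine $H^0(\Ad\sigma)$. The closest work to ours is that of Yi \cite{Yi}, who formulated a conjecture matching Yu's supercuspidal data \cite{Yu} with opers and confirmed it in the toral case. The adjoint irregularity itself was studied by Kamgarpour and Sage \cite{KS}.

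Several ingredients of our proof are known. The interplay between annihilators of induced modules and the Poisson bracket on the centre goes back to Beilinson and Drinfeld \cite{BD}. The use of jets of the nilpotent cone to prove freeness over the centre is due to Eisenbud and Frenkel \cite{EF}. Wakimoto modules with unramified irregular parameters appear in \cite{FFT} and \cite{Fe}, and those for diagram automorphisms in \cite{Sz}. The subgroups in \S\ref{ss:subgroup} are modelled on those of \cite{Yu}.

Frenkel and Gaitsgory's proposal requires their category to depend only on $\sigma$. We do not use this property; the cases of equality confirm its consequence for the adjoint conductor. Outside type $A$, some hypothesis is needed for equality (Remark \ref{r:E8}). For non-regular $\sigma$ in those types we obtain only upper and lower bounds.

\subsection{Plan of the paper}
Section \ref{s:form} contains the definitions and the main theorem. In \S\ref{s:poisson} we express the Artin conductor through the Poisson structure on opers. The lower bound is proved in \S\ref{s:lower} and the upper bound in \S\ref{s:upper}.

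\section{Formulation of the main result}\label{s:form}

Let $G$ be a simply connected simple complex group of rank $r$, with dual group $\check G$. Fix non-degenerate invariant forms $(\,,)$ on $\fg$ and $\cfg$. Let $d_1,\dots,d_r$ be the degrees of the basic invariants, and put $D=\sum d_i$ and $\cK=\bC\ppt$. The letter $k$ denotes a field containing $\bC$.

\subsection{The Artin conductor of a connection}
The \emph{Artin conductor} of a connection $\cE$ over $k\ppt$ is $\Irr(\cE)+\operatorname{rk}\cE-\dim H^0(\cE)$. Here $\Irr$ is the sum of the slopes and $H^0$ is the space of horizontal sections. This number does not change when $k$ is extended. For a $\check G$-connection $\sigma$ we write
\[
a(\sigma)=\Irr(\Ad\sigma)+\dim\fg-\dim H^0(\Ad\sigma).
\]

A connection over $\cK$ with reductive structure group is \emph{irreducible} if it has no horizontal reduction to a proper parabolic subgroup. In this case every horizontal section of its adjoint is central. Indeed, a non-central one yields a parabolic reduction, either through its semisimple part, whose eigenvalues are constant, or through the Jacobson--Morozov filtration of its nilpotent part.

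Let $r_\sigma$ be the largest dimension of the centre of a Levi factor of a parabolic subgroup to which $\sigma$ reduces. We call $\sigma$ \emph{regular} if $\dim H^0(\Ad\sigma)=r_\sigma$. Irreducible connections are regular, both numbers being zero. The word refers to centralisers, not to singularities: a regular singular connection is regular in this sense exactly when its monodromy is a regular element of $\check G$.

\subsection{Opers and the centre}
Let $p_{-1},p_1$ belong to a principal $\mathfrak{sl}_2$-triple of $\cfg$, and let $p_1,\dots,p_r$ be a homogeneous basis of $\fs=\ker\ad p_1$. An oper $\chi\in\Op(k)$ has a unique representative
\[
\partial_t+p_{-1}+\sum_i v_i(t)p_i,\qquad v_i=\sum_j v_{i,j}t^j\in k\ppt.
\]
We write $a(\chi)$ for the number $a$ attached to its underlying connection.

Let $\hfg$ be the affine algebra at the critical level. All $\hfg$-modules are smooth, and the central element $\mathbf 1$ acts on them as the identity. Let $\bV(\fg)$ be the vacuum vertex algebra, $\fz(\fg)$ its centre, and $\cZ$ the centre of the completed enveloping algebra. We use the Feigin--Frenkel theorem in the following form \cite{FF}, \cite[\S4.3, \S8.3]{Fr}.
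\begin{enumerate}
\item There are $S_i\in\fz(\fg)$ of conformal weight $d_i$, whose symbols are basic invariants $P_i\in\bC[\fg]^G$, such that the coefficients of their fields $S_i(t)=\sum_jS_{i,j}t^j$ give an isomorphism $\cZ\simeq\bC[\Op]$, $S_{i,j}\mapsto v_{i,j}$.
\item The Poisson bracket on $\cZ$ obtained by deforming the level is a non-zero multiple of the Drinfeld--Sokolov bracket.
\end{enumerate}
For $\chi\in\Op(\bC)$, let $\hfg\modd_\chi$ be the category of modules with central character $\chi$.

\subsection{The adjoint conductor of a category}
By a \emph{compact open subgroup} of $G\ppt$ we mean a connected closed subgroup $K$ of a parahoric subgroup which contains a congruence subgroup. If $\fk$ is its Lie algebra, its \emph{index} is
\[
\ind K=\dim\fg\bbt/(\fk\cap\fg\bbt)-\dim\fk/(\fk\cap\fg\bbt).
\]
Let $\psi$ be a continuous character of the preimage of $\fk$ in $\hfg$, with $\psi(\mathbf 1)=1$. The operators $y-\psi(y)$ define an action of $\fk$ on every $\hfg$-module. The module is \emph{$(K,\psi)$-equivariant} if this action integrates to an algebraic action of $K$. Harish-Chandra modules, as used in \cite{Ka}, are a special case.

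\begin{defe}
The \emph{adjoint conductor} $\Cond(\chi)$ of $\hfg\modd_\chi$ is the least value of $2\ind K$ over all pairs $(K,\psi)$ for which this category has a non-zero $(K,\psi)$-equivariant object.
\end{defe}

\subsection{Main Theorem}\label{ss:main}

\begin{thm}\label{t:main}
Let $\chi\in\Op(\bC)$ be an oper with underlying connection $\sigma$.
\begin{enumerate}
\item We have
\[
a(\sigma)\ \leq\ \Cond(\chi)\ \leq\ \Irr(\Ad\sigma)+\dim\fg-r_\sigma .
\]
\item If $\sigma$ is regular, then $\Cond(\chi)=a(\sigma)$. In particular, if $\sigma$ is irreducible, then $\Cond(\chi)=\Irr(\Ad\sigma)+\dim\fg$.
\item If $G=\mathrm{SL}_n$, then $\Cond(\chi)=a(\sigma)$ for every $\chi$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:E8}
Part (3) fails in type $E_8$. Let $\sigma$ be regular singular with minimal non-trivial unipotent monodromy; it has an oper structure by \cite{FZ}. Then $a(\sigma)=58$, but no $K$ has index $29$. Indeed, non-hyperspecial parahoric subgroups have index at least $56$, so we may assume $K\subset G\bbt$. Proper subgroups of $G$ have codimension at least $57$, so $K$ maps onto $G$. Its index is then a multiple of $248$.
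\end{rem}

\subsection{Outline of the proof}
The Poisson structure gives an alternating form on the cotangent space to $\Op$ at $\chi$. We show that its largest isotropic lattices have relative dimension $-a(\chi)/2$.

Consider the module induced from $(K,\psi)$. It deforms away from the critical level, so its central support is coisotropic. We prove that this support has relative dimension at most $\ind K$. Its conormal space is therefore a large isotropic lattice, and the lower bound follows for this module. General equivariant objects are reached by letting a second point, which carries a Weyl module, collide with the origin.

For the upper bound we construct a module with central character $\chi$. A ramified oper admits a Wakimoto realisation only on a cover of the disk, and this realisation is not Galois equivariant. We show that it becomes equivariant after completing the free field algebra and applying an automorphism. The vacuum of a twisted Fock space then provides the required subgroup.

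\section{The Artin conductor and the Poisson structure}\label{s:poisson}

\subsection{Volumes of lattices}
Let $W$ be a finite dimensional $k\ppt$-vector space with a chosen generator of $\det W$. For spaces of the form $W_0\ppt$ we choose a constant generator. Let $\Lambda_0$ be the $k\bbt$-span of a basis with this determinant. A \emph{lattice} is a $k$-subspace $\Lambda$ with $t^n\Lambda_0\subset\Lambda\subset t^{-n}\Lambda_0$ for some $n$. Its \emph{volume} is
\[
\vol\Lambda=\dim\Lambda/t^n\Lambda_0-\dim\Lambda_0/t^n\Lambda_0 .
\]
Thus $\ind K=-\vol\fk$. The following properties are elementary.
\begin{enumerate}
\item[(V1)] Volume is additive in exact sequences of spaces with compatible generators.
\item[(V2)] For the residue pairing with the dual space, $\vol\Lambda^\perp=-\vol\Lambda$.
\item[(V3)] Let $T$ be a complement to a lattice $\Lambda_1$. An open subspace $\Lambda$ with $\Lambda\cap T=0$ is a lattice, of volume $\vol\Lambda_1-\dim W/(\Lambda+T)$.
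\end{enumerate}
If $\nabla=\nabla_{\partial_t}$ is a connection on $W$, then $\nabla\Lambda$ is a lattice and
\begin{equation}\label{eq:index}
\vol\nabla\Lambda=\vol\Lambda+\dim W+\Irr(\nabla)-\dim(\Lambda\cap\ker\nabla).
\end{equation}
This is the formal index theorem \cite{Ma}, \cite[II.6]{De}. Its validity for one lattice implies its validity for all.

\subsection{Isotropic lattices}
Let $\chi\in\Op(k)$ and let $\nabla$ be its adjoint connection. Scalars are extended to $k$ without comment. The composite
\begin{equation}\label{eq:triang}
\fs^\perp\ppt\xrightarrow{\ \nabla\ }\cfg\ppt\longrightarrow(\cfg/\fs)\ppt
\end{equation}
is triangular for the principal grading, with diagonal part the isomorphism $\ad p_{-1}$. So it is bijective and preserves volumes.

The cotangent space to $\Op$ is $\fs^*\ppt=(\cfg/\fs^\perp)\ppt$. By \eqref{eq:triang}, each element $\alpha$ of it has a unique lift $\tilde\alpha\in\cfg\ppt$ such that $H\alpha:=\nabla\tilde\alpha$ lies in $\fs\ppt$. The Drinfeld--Sokolov bracket at $\chi$ is given by the alternating form
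\[
B_\chi(\alpha,\beta)=\Res\,(\nabla\tilde\alpha,\tilde\beta)\,dt=\Res\,\langle H\alpha,\beta\rangle\,dt .
\]

\begin{prop}\label{p:isotropic}
The largest volume of a $B_\chi$-isotropic lattice in $\fs^*\ppt$ is $-a(\chi)/2$.
\end{prop}

\begin{proof}
Let $N$ be a lattice. Apply \eqref{eq:index} to $\fs^\perp\bbt+\tilde N$, and use (V1) and \eqref{eq:triang}. We get
\begin{equation}\label{eq:H}
\vol HN=\vol N+\dim\fg+\Irr(\nabla)-\dim(N\cap\ker H),\qquad \ker H\simeq\ker\nabla .
\end{equation}
If $N$ is isotropic, then $HN\subset N^\perp$, and (V2) gives $-2\vol N\geq a(\chi)$.

Small lattices are isotropic, so there is a maximal isotropic lattice $N$. It satisfies $N=H^{-1}(N^\perp)$, and hence contains $\ker H$. The image of $H$ is open and its annihilator is $\ker H$. So this image equals $(\ker H)^\perp$, which contains $N^\perp$. Thus $HN=N^\perp$, and \eqref{eq:H} gives equality.
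\end{proof}

\subsection{Semicontinuity}
Let $A\supset\bC$ be a domain, let $s_1,\dots,s_l\in A$ be distinct, and put $p=\prod(t-s_i)$. Consider an oper with coefficients in $(\varprojlim A[t]/p^n)[p^{-1}]$. Its expansions at the points $s_i$ are opers $\eta_i\in\Op(\Frac A)$. A homomorphism $A\to k$ which kills all the $s_i$ specialises it to some $\chi\in\Op(k)$.

\begin{lem}\label{l:semicont}
We have $a(\chi)\leq\sum_i a(\eta_i)$.
\end{lem}

\begin{proof}
The coefficients of the differential operator $H$ are differential polynomials in the $v_i$. Hence the form $B$, taken with the total residue, is defined over $A$. Choose isotropic lattices of volume $-a(\eta_i)/2$ at the points $s_i$. For large $n$, their sum is a $\Frac A$-point of a Grassmannian of the finite free $A$-module $\fs^*\otimes p^{-n}A[t]/p^nA[t]$. Isotropy is a closed condition and the Grassmannian is proper. So, over an extension of $k$, there is a $B_\chi$-isotropic lattice of volume $-\sum a(\eta_i)/2$. Now apply Proposition \ref{p:isotropic}.
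\end{proof}

\section{The lower bound}\label{s:lower}

Fix a pair $(K,\psi)$. Let $M$ be the $\hfg$-module induced from $\psi$, let $v$ be its generator, and let $\fp\subset\cZ$ be its annihilator.

\subsection{The weight filtration}
Choose $m\geq1$ with $t^m\fg\bbt\subset\fk\subset t^{-m}\fg\bbt$ and $t^m\fg\bbt v=0$. The lowest order terms of the elements of $\fk$ topologically span a graded subalgebra $\fk_0$, of the same volume as $\fk$. Identify $\fg\ppt$ with its dual by the residue pairing, and put $X=\fk_0^\perp$.

For $y\in\fg$, give $yt^n$ the weight $m-n$. By the Poincar\'e--Birkhoff--Witt theorem, weights define a filtration of $M$ with finite dimensional pieces, and
\[
\gr M=R:=\operatorname{Sym}(\fg\ppt/\fk_0)=\bC[X].
\]
The bracket of the loop algebra lowers weights by $m$, and the central term lowers them by $2m$. This has the following consequence.
\begin{enumerate}
\item[($*$)] If $\xi,\xi'\in U(\hfg)$ have weights $\nu,\nu'$, then $[\xi,\xi']v$ has weight at most $\nu+\nu'-m$. Its class in this weight is the restriction to $X$ of the Kirillov--Kostant bracket of the symbols of $\xi$ and $\xi'$.
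\end{enumerate}
Write $P_i(x(t))=\sum_jP_{i,j}(x)t^j$. The operator $S_{i,j}$ raises weights by at most $d_i(m+1)+j$, and acts on $\gr M$ as multiplication by $P_{i,j}$. In particular, it vanishes on $M$ for $j<-d_i(m+1)$.

\begin{lem}\label{l:prime}
The ideal $\fp$ is prime, and $\{\fp,\fp\}\subset\fp$.
\end{lem}

\begin{proof}
Let $z,z'\notin\fp$. Write $zv=\xi v$ and $z'v=\xi'v$ with $\xi,\xi'$ of least weight. Then $zz'v=\xi'\xi v$ is non-zero, because $R$ is a domain.

Multiplying the cocycle and $\psi|_\fk$ by $1+\hbar$, we obtain a flat deformation $M_\hbar$ of $M$ over $\bC[\hbar]/\hbar^2$. Lifts of $z,z'\in\fp$ map $M_\hbar$ into $\hbar M_\hbar$, so their commutator acts by zero. This commutator is $\hbar\{z,z'\}$.
\end{proof}

\subsection{The size of the central support}
We call $S_{i,j}$ and $P_{i,j}$ \emph{tail} elements if $j\geq md_i$. Let $F$ be the field of rational functions in the tail elements $S_{i,j}$, and put
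\[
\bar R=(F\otimes R)/(P_{i,j}:j\geq md_i).
\]
This is a graded $F$-algebra on which $\fk_0$ acts.

\begin{lem}\label{l:jets}
\begin{enumerate}
\item The tail polynomials form a regular sequence in $R$, and $\bar R$ is a domain.
\item Let $A\subset\bar R^{\fk_0}$ be a graded $F$-subspace with $\dim A_{\leq\nu}\geq c\nu^\delta$ for some $c>0$, some integer $\delta\geq0$ and all large $\nu$. Then $A$ contains $\delta$ elements which are algebraically independent over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=X'\oplus t^m\fg\bbt$ and $x=x'+t^mx''$, and filter $R$ by the degree in $x''$. The leading forms of the tail polynomials are all the coefficients of the series $P_i(x'')$. By \cite{EF}, these form a regular sequence and define an integral scheme, the arc space $J\mathcal N$ of the nilpotent cone. Hence the tail polynomials form a regular sequence, and the associated graded of $\bar R$ is the domain $F[X']\otimes\bC[J\mathcal N]$. This proves (1).

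The subalgebra $t^{2m}\fg\bbt\subset\fk_0$ preserves the filtration. On the associated graded it acts trivially on $X'$, and by the adjoint action on $J\mathcal N$. Let $\fn^\pm$ be opposite maximal nilpotent subalgebras, and consider the map
\[
\fn^+\times\fn^-\times\bigoplus_{0<j<2m}\fg t^j\longrightarrow J\mathcal N,\qquad (n,y_0,y)\longmapsto\Ad(e^ye^{y_0})n .
\]
The translates of its image by $\exp(t^{2m}\fg\bbt)$ contain a non-empty open subset of the arc space of the regular orbit. So pullback along this map is injective on invariants.

To a non-zero $\phi\in\bar R^{\fk_0}$, attach the lexicographically leading exponent of the pullback of its leading form. This exponent lies in a fixed $\mathbb Z^n$, is additive for products, and has size $O(\nu)$ if $\phi$ has weight at most $\nu$. The space $A_{\leq\nu}$ gives exactly $\dim A_{\leq\nu}$ distinct exponents. Therefore the exponents coming from $A$ span a group of rank at least $\delta$. Elements with linearly independent exponents are algebraically independent.
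\end{proof}

\begin{lem}\label{l:classical}
Let $\phi_1,\dots,\phi_\delta$ be polynomial functions on $\fg\ppt$ with coefficients in $F$, whose images in $\bar R$ are algebraically independent over $F$. Suppose that the brackets $\{\phi_i,\phi_j\}$ and $\{\fk_0,\phi_i\}$ vanish in $\bar R$. Then $\delta\leq\ind K+mD$.
\end{lem}

\begin{proof}
Let $k=\Frac\bar R$ and let $x\in X(k)$ be the tautological point. If $f\in\fg$ is regular nilpotent, then $t^mf$ is a specialisation of $x$. Thus $x$ is regular, and by \cite{Ko} the gradients $dP_i(x)$ form a $k\ppt$-basis of its centraliser $\fg_x$.

The differentials of the tail polynomials are the elements $t^ndP_i(x)$ with $n<-md_i$. Their span $T$ is a complement in $\fg_x$ to a lattice of volume $mD$. They are linearly independent modulo $\fk_0$, since at $t^mf$ they are independent and involve only powers of $t$ below $-m$. We have $\Omega_{k/F}=\fg\ppt/(\fk_0+T)$, and the $d\phi_i$ are independent in this space. Consequently the lattice
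\[
E=\fk_0+\sum_i k\,d\phi_i(x)
\]
has volume $\delta-\ind K$, and $E\cap T=0$. By hypothesis, $E$ is isotropic for $\Res\,(x,[\cdot,\cdot])\,dt$.

Normalise volumes on $\fg_x$ by the basis $dP_i(x)$, and on $\fg\ppt/\fg_x$ by the symplectic form $(x,[\cdot,\cdot])$. These choices are compatible with the constant generator for $\fg\ppt$. Indeed, the discrepancy is a nowhere vanishing function on the regular locus of $\fg$. The complement of this locus has codimension three, so the function is constant.

By (V3), $\vol(E\cap\fg_x)\leq mD$. The image of $E$ in the quotient is isotropic, so its volume is at most zero by (V2). Now (V1) gives $\delta-\ind K\leq mD$.
\end{proof}

\begin{prop}\label{p:size}
The tail elements are algebraically independent in $\cA=\cZ/\fp$, and the transcendence degree $\delta$ of $\Frac\cA$ over $F$ is at most $\ind K+mD$.
\end{prop}

\begin{proof}
Let $M_F$ be the localisation of $M$ at the non-zero polynomials in the tail elements. It is the quotient of $F\otimes M$ by the images of the commuting operators $1\otimes S_{i,j}-S_{i,j}\otimes1$, for $j\geq md_i$. Their symbols form a regular sequence, so $\gr M_F=\bar R$. In particular $M_F\neq0$, which gives the first claim.

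The localisation $\cA_F$ is a finitely generated $F$-algebra of dimension $\delta$, and $z\mapsto zv$ embeds it in $M_F$. Its generators raise weights by a bounded amount. Hence $A=\gr(\cA_Fv)\subset\bar R$ satisfies $\dim A_{\leq\nu}\geq c\nu^\delta$ for some $c>0$ and all large $\nu$.

If $zv=\xi v$ and $z'v=\xi'v$ in $M_F$, then $[\xi,\xi']v=0$, and $[y,\xi]v=0$ for $y\in\fk$. By ($*$), the elements of $A$ have representatives whose brackets with each other and with $\fk_0$ vanish in $\bar R$. Lemmas \ref{l:jets} and \ref{l:classical} complete the proof.
\end{proof}

\subsection{The bound for induced modules}

\begin{prop}\label{p:eigen}
If $\chi\in\Op(k)$ is a zero of $\fp$, then $a(\chi)\leq2\ind K$.
\end{prop}

\begin{proof}
By Lemma \ref{l:semicont} with $p=t$, we may assume that $k=\Frac\cA$ and that $\chi$ is the tautological point. Let $N$ be the kernel of the natural map from the cotangent space $\fs^*\ppt$ onto $\Omega_{k/\bC}$. It is open, and is topologically spanned by the differentials of elements of $\fp$. By Lemma \ref{l:prime} it is $B_\chi$-isotropic.

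The differentials of the tail elements span a complement to a lattice of volume $mD$. By Proposition \ref{p:size}, this span maps injectively to $\Omega_{k/\bC}$, with cokernel $\Omega_{k/F}$ of dimension $\delta$. By (V3),
\[
\vol N=mD-\delta\geq-\ind K .
\]
The result now follows from Proposition \ref{p:isotropic}.
\end{proof}

\subsection{Arbitrary equivariant objects}\label{ss:fusion}
We need the following results of Frenkel and Gaitsgory \cite{FG}, \cite{FGW}. The opers with trivial underlying connection form a union of closed subschemes $\Op^\lambda$, indexed by dominant weights. They have regular singularities, and $\lambda$ is determined by the residue. The centre acts on the Weyl module $\bV^\lambda$ through $\bC[\Op^\lambda]$, and $\bV^\lambda$ is free over this ring.

\begin{prop}\label{p:lower}
If $\hfg\modd_\chi$ has a non-zero $(K,\psi)$-equivariant object, then $a(\chi)\leq2\ind K$.
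\end{prop}

\begin{proof}
The object contains $\psi\otimes W$ for an irreducible algebraic representation $W$ of $K$. We claim that $W$ is a subquotient of $\Lambda/t\Lambda$, where $\Lambda$ is a $K$-stable $\bC\bbt$-lattice in $E\ppt$ for some finite dimensional $G$-module $E$. Indeed, if $E$ is faithful, then the kernel of $K$ on $\Lambda/t\Lambda$ is normal and pro-unipotent, so it acts trivially on $W$. It remains to take sums, duals and tensor products. Thus $\chi$ vanishes on the annihilator of $\Ind(\psi\otimes\Lambda/t\Lambda)$.

Put $\cK_2=\bC[\![s,t]\!][1/t(t-s)]$. Let $\hfg_2$ be the critical central extension of $\fg\otimes\cK_2$, defined over $\bC[\![s]\!]$ by the total residue. The subalgebra $\fk[\![s]\!]$ acts, by evaluation at $t=s$, on the copy $\Lambda_s\subset E(\!(s)\!)$ of $\Lambda$. Let $M_2$ be the $\hfg_2$-module induced from $\psi\otimes\Lambda_s$. It is free over $\bC[\![s]\!]$, and
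\[
M_2/sM_2=\Ind(\psi\otimes\Lambda/t\Lambda),\qquad M_2[s^{-1}]=M\otimes\bV^E\otimes\bC(\!(s)\!).
\]
Here $M$ is placed at $0$, and the Weyl module $\bV^E$ of $E$ is placed at $s$.

The vectors $S_i$ define central operators $S_i[\varphi]$ on $M_2$, depending linearly and continuously on $\varphi\in\cK_2$. Modulo $s$ they are the operators $\Res\varphi S_i(t)\,dt$. After inverting $s$ they are the sums of the corresponding operators at the two points. This is the factorisation property of the centre; see \cite{Ca}, \cite{CM}.

Let $\cA_2\subset\operatorname{End}M_2$ be the $\bC[\![s]\!]$-algebra generated by these operators. Then $\chi$ defines a homomorphism $\cA_2\to\bC$ which kills $s$. Choose a minimal prime contained in its kernel, and let $A$ be the quotient. Since $s$ is not a zero divisor in $\cA_2$, it is non-zero in $A$.

By residue duality, the functionals $\varphi\mapsto S_i[\varphi]$ define an oper over $A$ as in Lemma \ref{l:semicont}, with $p=t(t-s)$. Its expansion $\eta_0$ at $0$ is a zero of $\fp$, and its expansion $\eta_s$ at $s$ lies in some $\Op^\lambda$. Therefore
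\[
a(\chi)\leq a(\eta_0)+a(\eta_s)\leq2\ind K+0. \qedhere
\]
\end{proof}

\section{The upper bound}\label{s:upper}

\subsection{Wakimoto homomorphisms}\label{ss:wakimoto}
Fix a Cartan subalgebra $\fh$ and a system of positive roots. For a Levi subalgebra $\fl$, let $\bV(\fl)$ be its vacuum vertex algebra at its own critical level, with centre $\fz(\fl)$. Suppose that $\fl\oplus\fu$ is a standard parabolic subalgebra. Let $\bM(\fu)$ be the $\beta\gamma$-system with generators $\sa_\beta,\sa_\beta^*$, indexed by the roots of $\fu$. Feigin and Frenkel constructed a homomorphism
\begin{equation}\label{eq:wak}
\bV(\fg)\longrightarrow\bM(\fu)\otimes\bV(\fl),
\end{equation}
see \cite[\S6.3]{Fr}. We use exponential coordinates on the unipotent radical. The image of a weight vector $x\in\fg$ is then a linear combination of terms of the same weight, of three kinds:
\begin{equation}\label{eq:terms}
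\sa^*_{\beta_1}\cdots\sa^*_{\beta_l}\,\sa_\beta,\qquad
\sa^*_{\beta_1}\cdots\sa^*_{\beta_{l-1}}\,\partial\sa^*_{\beta_l},\qquad
\sa^*_{\beta_1}\cdots\sa^*_{\beta_l}\,y .
\end{equation}
In the last term, $y=[e_{\beta_1},\dots[e_{\beta_l},x]\dots]\in\fl$. An element $x\in\fl$ goes to $x+Q_x$, where $Q_x$ is the quadratic current describing its action on $\fu$. In particular, \eqref{eq:wak} is equivariant for the Levi subgroup $L$.

These homomorphisms are injective and transitive, and for $\fl=\fh$ the restriction to the centre is the Miura transformation \cite[\S8.3]{Fr}. Hence \eqref{eq:wak} maps $\fz(\fg)$ to $\fz(\fl)$, and the corresponding map from $\check L$-opers to $\check G$-opers is
\[
\partial_t+p_{-1}^L+b\ \longmapsto\ \partial_t+p_{-1}+b .
\]
Here $b$ takes values in the Borel subalgebra of $\check\fl$. A sign in the identification $\check\fh\simeq\fh^*$ plays no role, and we suppress it. A preimage of $\chi$ will be called a \emph{lift}.

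Let $\check P^-$ be the opposite parabolic subgroup with Levi factor $\check L$. Every lift comes from a horizontal reduction to $\check P^-$. Conversely, every such reduction determines a lift. To see this, use the Bruhat decomposition and a unipotent gauge transformation to make the reduction constant, given by a Weyl conjugate of $\check\fp^-$. This conjugate contains the connection matrix, hence all negative simple root spaces, so it equals $\check\fp^-$. The matrix is then of the form $p_{-1}+b$.

\subsection{Choice of a reduction}
Fix $\chi\in\Op(\bC)$ with connection $\sigma$. We choose a horizontal parabolic reduction over $\cK$ in one of two ways.
\begin{enumerate}
\item[(A)] For any $G$, choose it so that the centre of $\check L$ has dimension $r_\sigma$. The induced $\check L$-connection is then irreducible.
\item[(B)] For $G=\mathrm{SL}_n$, regard $\chi$ as a connection of rank $n$. Refine its socle filtration so that the quotients are $\tau_j^{\oplus m_j}$, with $\tau_j$ simple of rank $n_j$.
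\end{enumerate}
Every formal connection is a direct sum of tensor products of a simple connection with a unipotent Jordan block. So in case (B) we have $\dim H^0(\Ad\sigma)=\sum m_j^2-1$.

Let $\chi_L$ be the resulting lift and $\sigma_L$ its connection. Put $\cK'=\bC(\!(u)\!)$ with $u^e=t$, and $\gamma(u)=\exp(2\pi i/e)u$. For suitable $e$, the connection $\sigma_L$ is equivalent over $\cK'$ to $\partial_t+(q+c_0)/t$, where $q\in u^{-1}\fh^*[u^{-1}]$ and the constant $c_0$ commutes with $q$ \cite{BV}. The \emph{irregular type} $q$ is unique up to the Weyl group $W_L$.

Let $\fc\subset\fl$ be the centraliser of $q$, which we may take to be a standard Levi subalgebra. Let $C$ be the corresponding group, put $\fc'=[\fc,\fc]$, and let $\fm$ be the sum of the other root spaces of $\fl$. A $\check C$-oper over $\cK'$ has \emph{type $q$} if it has regular singularities after subtracting $q/t$.

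\begin{lem}\label{l:reduction}
The oper $\chi_L$ has exactly one lift $\chi_C$ of type $q$. After enlarging $e$, there is $\dot w\in L$, normalising $\fh$ and with $\dot w^e=1$, which has the following properties. If $\theta=\Ad\dot w$, then $\Theta=\theta\otimes\gamma$ fixes $q$, and:
\begin{enumerate}
\item[(A)] $\fc=\fh$, and $\fc^\theta$ is the centre of $\fl$. Thus $\dim\fc^\theta=r_\sigma$.
\item[(B)] $\fc'=\bigoplus_j\mathfrak{sl}_{m_j}^{\oplus n_j}$, the automorphism $\theta$ permutes each group of $n_j$ summands cyclically, and $\dim\fc^\theta=\dim H^0(\Ad\sigma)$. The components of $\chi_C$ in the $j$-th group are defined over $\bC(\!(t^{1/n_j})\!)$, and have trivial connection over this field.
\end{enumerate}
\end{lem}

\begin{proof}
Work over $\cK'$, in the gauge $\partial_t+(q+c_0)/t$. The standard opposite parabolic subalgebra with Levi factor $\check\fc$ is horizontal, and gives a lift of type $q$. Any horizontal parabolic subalgebra decomposes according to exponential factors. So it is stable under $\ad q$, and contains $q$. It is therefore $\check C(\cK')$-conjugate to a Weyl translate of a standard one. The induced irregular type is the corresponding translate of $q$, whose stabiliser in $W_L$ is $W_C$. This proves uniqueness.

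(A) The regular singular part of $\Ad\sigma_L$ is a form of $\check\fc$ over $\cK$. Every automorphism of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM}. Applied to the monodromy, this would give a non-central horizontal section if $\fc'\neq0$. So $\fc=\fh$.

Let $w\in W_L$ satisfy $w\gamma(q)=q$, and let $\dot w$ be a lift of finite order. Over $\cK'$, the horizontal sections of the regular singular part form the space $\check\fh$, on which $\gamma$ acts through $w$. The fixed vectors descend to $\cK$, so they are central.

(B) The connection $\tau_j$ is the direct image of a rank one connection over $\bC(\!(t^{1/n_j})\!)$, whose irregular part has $n_j$ distinct conjugates. Over this field, $\tau_j^{\oplus m_j}$ splits into $n_j$ pieces, each the sum of $m_j$ copies of one rank one connection. Take for $\dot w$ the block permutation matrix which cycles these pieces, multiplied by a root of unity to have determinant one.
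\end{proof}

The goal of this section is the following statement.

\begin{prop}\label{p:upper}
In both cases, $\Cond(\chi)\leq\Irr(\Ad\sigma)+\dim\fg-\dim\fc^\theta$.
\end{prop}

\subsection{Orders of free fields}
For a root $\alpha$ of $\fg$, let $\rho_\alpha\in\frac1e\mathbb Z_{\geq0}$ be the order of the pole of $\langle q,\alpha^\vee\rangle$ in the variable $t$. It is zero if this pairing vanishes. These numbers are $\theta$-invariant, and
\begin{equation}\label{eq:rho}
\Irr(\Ad\sigma)=\sum_\alpha\rho_\alpha,\qquad
\rho_\alpha\leq\max_i\rho_{\beta_i}\ \textrm{ if $\alpha$ lies in the span of the roots $\beta_i$.}
\end{equation}
Let $\fg^{(\rho)}$ be the sum of the root spaces with $\rho_\alpha=\rho$, together with $\fh$ if $\rho=0$. Extend $q$ by zero on the root spaces, and put $\bar x=x-\langle q,x\rangle/t$ for $x\in\fg$.

We regard $\bC[u^{\pm1}]$, with the derivation $\partial_t$, as a commutative vertex algebra, and write $A[u^{\pm1}]$ for its tensor product with a vertex algebra $A$. Let $\fm^+$ be the positive part of $\fm$, and put
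\[
\bF=\bM(\fm^+)[u^{\pm1}],\qquad \bB=\bF\otimes\bV(\fc),\qquad \bA=\bM(\fu)\otimes\bB .
\]
We grade these algebras by \emph{order}:
\[
\ord t=1,\qquad\ord\sa_\beta=-1-\rho_\beta/2,\qquad\ord\sa_\beta^*=\rho_\beta/2,\qquad\ord\bar y=-1\quad(y\in\fc).
\]
Derivatives lower the order by one, and $\ord(b_{(n)}b')=\ord b+\ord b'+n+1$. A hat denotes completion by sums of homogeneous elements whose orders tend to $+\infty$. All the products $b_{(n)}b'$ extend to the completion. The \emph{leading term} of an element is its component of least order.

Let $\Phi:\bV(\fl)[u^{\pm1}]\to\bB$ be the Wakimoto homomorphism for $\fc\subset\fl$.

\begin{lem}\label{l:order}
\begin{enumerate}
\item If $x\in\fl\cap\fg^{(\rho)}$ is non-zero, then the leading term of $\Phi(\bar x)$ has order $-1-\rho/2$. The leading terms $\phi_x$, for root vectors $x\in\fm$, freely generate $\bF$ over $\bC[u^{\pm1}]$.
\item Let $\Phi':\bV(\fl)[u^{\pm1}]\to\widehat\bB$ be a $\bC[u^{\pm1}]$-linear homomorphism with the same leading terms. Under its composite with \eqref{eq:wak}, the image of $\bar x$ has order at least $-1-\rho/2$ for every $x\in\fg^{(\rho)}$.
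\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $x\in\fh$. Let $x$ have root $\alpha$, and put $\Sigma=\sum_i\rho_{\beta_i}$ for each term of \eqref{eq:terms}. We estimate the terms for the two homomorphisms together; the estimate for (2) uses (1) for the factor $y$.

Consider a term of the first kind, or one of the third kind in which $y$ has root $\beta$. Its order is at least $-1+(\Sigma-\rho_\beta)/2$, where $\beta=\alpha+\sum\beta_i$. By \eqref{eq:rho}, $\rho_\beta\leq\max(\rho_\alpha,\rho_{\beta_i})\leq\rho_\alpha+\Sigma$. A term of the second kind has order at least $-1$.

In the remaining terms, $\alpha+\sum\beta_i=0$ and $y$ lies in the span of the coroots $\beta_i^\vee$. Such a term has order at least $-1+\Sigma/2-\mu$, where $\mu=\max\rho_{\beta_i}$. By \eqref{eq:rho}, the maximum of $\rho_\alpha,\rho_{\beta_1},\dots,\rho_{\beta_l}$ is attained at least twice, so $\rho_\alpha+\Sigma\geq2\mu$. Thus all terms have order at least $-1-\rho_\alpha/2$.

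Now consider $\Phi$. For $x\in\fc$, the element $\Phi(\bar x)=\bar x+Q_x$ is homogeneous of order $-1$. For $x\in\fm$, all of $\rho_\alpha,\rho_{\beta_i}$ are positive, and the estimates are strict with one exception. If $\alpha>0$, it is the term $\sa_\alpha$. If $\alpha<0$, it is the term of the third kind with $l=1$ and $\beta_1=-\alpha$, whose leading term is a non-zero multiple of $t^{-1-\rho_\alpha}\sa^*_{-\alpha}$. These elements freely generate $\bF$.
\end{proof}

We extend $x\mapsto\phi_x$ linearly to $\fm$.

\subsection{Galois descent}
The homomorphism $\Phi$ need not be equivariant for a linear action on the free fields, because $\theta$ need not preserve $\fm^+$. We now correct it.

The centre of $\widehat\bB$ is the completion $\widehat\fz$ of $\fz(\fc)[u^{\pm1}]$. Opers of type $q$ are the same as $\cK'$-linear differential homomorphisms $\widehat\fz\to\cK'$ which do not decrease orders. Let $\Omega$ be the set of those whose $\check\fc'$-part has trivial adjoint connection over $\cK'$. In case (A) this condition is empty. In both cases $\chi_C\in\Omega$.

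\begin{prop}\label{p:descent}
There exist a graded automorphism $\Theta_0$ of $\bB$ with $\Theta_0^e=1$, a $\bC[u^{\pm1}]$-linear homomorphism $\Phi':\bV(\fl)[u^{\pm1}]\to\widehat\bB$, and an oper $\chi'\in\Omega$, such that:
\begin{enumerate}
\item $\Theta_0u=\gamma u$ and $\Theta_0\phi_x=\phi_{\theta x}$. For $y\in\fc$ we have $\Theta_0\bar y\in\overline{\theta y}+\bC t^{-1}$, and $\Theta_0y=\theta y$ if $y\in\fc'$.
\item $\Phi'$ has the same leading terms as $\Phi$, and $\Phi'\Theta=\Theta_0\Phi'$.
\item $\chi'$ has the same residue as $\chi_C$, and $\chi'\Theta_0=\gamma\chi'$. Moreover $\Phi'(\fz(\fl))\subset\widehat\fz$, and $\chi'\Phi'=\chi_L$ on $\fz(\fl)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the action on $\widehat\bB$.} Choose a basis of $\fl$ consisting of weight vectors $x$. The ordered monomials in the elements $\bar x$ and their derivatives, multiplied by powers of $u$, form a basis of $\bV(\fl)[u^{\pm1}]$. The same monomials in the elements $\phi_x$ and $\bar y+Q_y$ form a homogeneous basis of $\bB$, as one sees by filtering $\bB$ by the degree in $\bV(\fc)$. By Lemma \ref{l:order}, the second basis consists of the leading terms of the images of the first.

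Hence $\Phi$ is injective with dense image in $\widehat\bB$, and the filtration it induces is spanned by monomials. Since $\Theta\bar x=\overline{\theta x}$, the automorphism $\Theta$ preserves this filtration. So it extends to $\widehat\bB$. Let $\Theta_0$ be the induced automorphism of $\gr\widehat\bB=\bB$.

Clearly $\Theta_0\phi_x=\phi_{\theta x}$, so $\Theta_0$ preserves $\bF$ and its commutant. For $y\in\fc$, the element $\Theta_0\bar y-\overline{\theta y}=Q_{\theta y}-\Theta_0Q_y$ lies in both, and has order $-1$. So it is a multiple of $t^{-1}$. It vanishes when $y$ is a commutator. This proves (1).

\emph{Step 2: invariance of $\chi_C$.} For an oper $\xi$ of type $q$, put $\xi^\Theta=\gamma\xi\Theta^{-1}$. This again has type $q$. The inner automorphism $\theta$ is trivial on $\fz(\fl)$. So if $\xi$ lifts the $\check L$-oper $\xi_L$, then $\xi^\Theta$ lifts $\gamma(\xi_L)$. The uniqueness in Lemma \ref{l:reduction} gives $\chi_C^\Theta=\chi_C$.

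Furthermore, $\xi\in\Omega$ if and only if the regular singular part of the adjoint connection of $\xi_L$ is trivial. Thus $\Theta$ preserves $\Omega$. By (1), so does $\Theta_0$.

\emph{Step 3: linearisation.} Let $\cG$ be the group of filtered automorphisms of $\widehat\bB$ which fix $u$, induce the identity on the associated graded, and preserve $\Omega$. For $g\in\cG$, the logarithm $\log g$ is a derivation. So $g^s=\exp(s\log g)$ is an automorphism for every $s\in\bC$.

For $\xi\in\Omega$, the opers $\xi g^s$ have the same residue as $\xi$, and their coefficients are polynomials in $s$. They lie in $\Omega$ when $s$ is an integer. For a fixed residue, $\Omega$ is Zariski closed (\S\ref{ss:fusion}). Hence $g^s\in\cG$ for all $s$. For the same reason, $\cG$ is closed under limits.

Filter $\cG$ by the amount by which $g-1$ raises orders. We have shown that $\cG$ is complete and that the successive quotients are complex vector spaces. The group $\mathbb Z/e$ acts on $\cG$ through conjugation by $\Theta_0$, and has no first cohomology on these quotients. By successive approximation, the cocycle $i\mapsto\Theta^i\Theta_0^{-i}$ is a coboundary. That is, $g\Theta g^{-1}=\Theta_0$ for some $g\in\cG$. Put $\Phi'=g\Phi$ and $\chi'=\chi_Cg^{-1}$.
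\end{proof}

Extend $\Theta_0$ to $\bA$ by the linear action of $\theta$ on $\bM(\fu)$. Composing \eqref{eq:wak} with $\Phi'$, we obtain a homomorphism
\[
\Psi:\bV(\fg)[u^{\pm1}]\longrightarrow\widehat\bA,\qquad\Psi\Theta=\Theta_0\Psi .
\]

\subsection{Construction of the module}
We use $\Theta_0$-twisted modules on which $u$ acts as the $e$-th root of the formal variable; see \cite{Li} for generalities. Such a module has an operator $b_{(n)}$ for every $\Theta_0$-invariant element $t^nb$. For homogeneous $b$, we call $-n-1-\ord b$ the \emph{energy} of this operator.

\subsubsection{The factor $\bV(\fc)$}
There is a twisted $\bV(\fc)[u^{\pm1}]$-module $V$ with central character $\chi'$, generated by a non-zero finite dimensional irreducible $\fc^\theta$-module $E$ which is killed by the modes $\bar y_{(n)}$ of negative energy. On the currents from the centre of $\fc$, the equivariant character $\chi'$ itself defines a one dimensional twisted module. This settles case (A).

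In case (B), the twisted affine algebra of $\fc'$ is the sum of the critical level algebras $\widehat{\mathfrak{sl}}_{m_j}$ in the variables $t_j=t^{1/n_j}$. The twisted fields are obtained from the usual ones by the change of coordinate from $t_j$ to $t$ \cite{BDM}. This description uses only the action of coordinate changes, which exists at the critical level and is respected by the Feigin--Frenkel isomorphism.

By equivariance, $\chi'$ amounts on $\fc'$ to one oper over each field $\bC(\!(t_j)\!)$. Its monodromy is unipotent, because its residue is that of $\chi_C$. It also has finite order, because $\chi'\in\Omega$. So this oper lies in some $\Op^\lambda$. We take the corresponding central quotient of $\bV^\lambda$, which is non-zero by freeness, and form the tensor product over $j$.

\subsubsection{The free fields}
The generators $\phi_x$, for $x\in\fm$, and $\sa_\beta,\sa^*_\beta$, for the roots of $\fu$, span a $\Theta_0$-stable space. Their modes satisfy
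\[
[b_{(n)},b'_{(n')}]=\Res\,t^{n+n'}(b_{(0)}b')\,dt .
\]
This pairs modes of opposite energies non-degenerately. Let $\fm_0$, $\fu_0$ and $\fu_0^-$ be the spans of the $\Theta$-invariant elements $xt^{\rho/2}$, with $x\in\fg^{(\rho)}$ lying in $\fm$, in $\fu$ and in the opposite nilradical, respectively. The modes of the $\phi_x$ of energy zero are indexed by $\fm_0$, which is therefore symplectic.

Choose a $\fc^\theta$-stable Lagrangian $\ell\subset\fm_0$. In case (A) any Lagrangian will do. In case (B) we have $\fm_0=\bigoplus_j\mathfrak{gl}_{m_j}\otimes\fm_{0,j}$, where the first factors carry the trace form and the second factors are symplectic. We take $\ell=\bigoplus_j\mathfrak{gl}_{m_j}\otimes\ell_j$ with $\ell_j$ Lagrangian.

Let $\mathcal F$ be the Fock module whose vacuum $|0\rangle$ is killed by all modes of negative energy, by the modes indexed by $\ell$, and by the modes of the $\sa_\beta$ of energy zero.

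\subsubsection{The action of the affine algebra}
The space $N=\mathcal F\otimes V$ is a twisted $\bA$-module generated by $E_0=|0\rangle\otimes E$. Filter it by the total energy of the modes applied to $E_0$. Then $N_{<0}=0$, and each $b_{(n)}$ raises the filtration by at most its energy.

Hence $b_{(n)}$ kills a given vector once $\ord b$ is large. Likewise, all terms of a given instance of the Borcherds identity for $b,b'$ have the same energy, so they kill a given vector once $\ord b+\ord b'$ is large. It follows that the action, together with the Borcherds identity, extends to $\widehat\bA$.

Through $\Psi$, the space $N$ becomes a $\theta$-twisted $\bV(\fg)$-module. By Proposition \ref{p:descent}, the field of $S_i$ is the scalar series $v_i(t)$ of $\chi$. In particular, $N$ is a smooth critical level module for the central extension of $\cL=(\fg\otimes\cK')^\Theta$.

Write $\dot w=\exp(2\pi ih)$, where $eh$ is a cocharacter of $G$. Then $\Ad(t^h)$ identifies $\cL$ with $\fg\ppt$. The resulting untwisted fields are obtained from the twisted ones by Li's operator $\Delta$ \cite[\S5]{Li}. This operator is an exponential in the modes $h_{(n)}$ with $n\geq0$, so it fixes $\fz(\fg)$. Thus $N$ is an object of $\hfg\modd_\chi$.

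\subsection{The subgroup}\label{ss:subgroup}
Let $\fj_{\geq}$ and $\fj_{>}$ be the closed spans of the elements $xt^n\in\cL$, with $x\in\fg^{(\rho)}$, for which $n\geq\rho/2$ and $n>\rho/2$, respectively. We have
\[
\fj_\geq=\fj_>\oplus\fc^\theta\oplus\fm_0\oplus\fu_0\oplus\fu_0^-,\qquad\textrm{and we put}\qquad
\fj=\fj_>\oplus\fc^\theta\oplus\ell\oplus\fu_0 .
\]

\begin{lem}\label{l:stable}
The space $\fj_>\oplus\ell\oplus\fu_0$ acts on $E_0$ by scalars, and $\fc^\theta$ preserves $E_0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:order}, the element $xt^n$ acts as a scalar plus a sum of operators of energy at most $\rho/2-n$. This proves the claim for $\fj_>$, and shows that $\fj_\geq$ preserves $N_{\leq0}$.

Choose a central cocharacter of $L$ which is positive on $\fu$. It defines a grading of $\bA$ and $N$, called the charge, which is compatible with $\Psi$. The algebra $\bB$ has charge zero. The only modes of $\bM(\fu)$ of energy zero which create states are those of the $\sa^*_\beta$, and they have negative charge. So $N_{\leq0}$ has no vectors of positive charge, and $\fu_0$ kills $E_0$. For the same reason, a mode of $\bM(\fu)$ with charge zero and non-positive energy acts on $E_0$ by a scalar.

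Therefore an element of $\ell$ acts on $E_0$ as a scalar plus the corresponding mode of $\phi$, which kills $E_0$. Finally, $E_0$ is the space of vectors of charge zero in $N_{\leq0}$ which are killed by these modes of $\phi$. On $N_{\leq0}$, an element $y\in\fc^\theta$ satisfies $[y,(\phi_x)_{(\rho/2)}]=(\phi_{[y,x]})_{(\rho/2)}$. Since $\ell$ is $\fc^\theta$-stable, so is $E_0$.
\end{proof}

\begin{lem}\label{l:volume}
We have $-2\vol\fj=\Irr(\Ad\sigma)+\dim\fg-\dim\fc^\theta$.
\end{lem}

\begin{proof}
Let $\cL_{\geq0}$ and $\cL_{>0}$ be the lattices spanned by the terms $xt^n$ with $n\geq0$ and $n>0$. The annihilator of the first under the residue pairing is $t^{-1}\cL_{>0}$. By (V2),
\[
\vol\cL_{\geq0}+\vol\cL_{>0}=-\dim\fg .
\]
For $\rho>0$, consider the multiset of exponents $n$ occurring in $(\fg^{(\rho)}\otimes\cK')^\Theta$. It has period one, with $\dim\fg^{(\rho)}$ points in each period. The invariant form shows that it is symmetric under $n\mapsto-n$.

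Let $q_\rho t^{-\rho}$ be the term of $q$ with exponent $-\rho$. The form $t^{-\rho}\langle q_\rho,[\cdot,\cdot]\rangle$ on $\fg^{(\rho)}$ is $\Theta$-invariant and non-degenerate. So the multiset is also symmetric under $n\mapsto\rho-n$, and therefore has period $\rho$. It follows that the numbers of its points in $[0,\rho/2)$ and in $(0,\rho/2]$ add up to $\rho\dim\fg^{(\rho)}$. By \eqref{eq:rho},
\[
\vol\fj_\geq+\vol\fj_>=-\dim\fg-\Irr(\Ad\sigma).
\]
The same forms put $\fu_0$ and $\fu_0^-$ in duality. Hence $2\vol\fj=\vol\fj_\geq+\vol\fj_>+\dim\fc^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
The space $\fj_>\oplus\ell\oplus\fu_0$ generates an open subalgebra $\fk'$ of the pro-nilpotent algebra $\fu^\theta+\cL_{>0}$, and $\fc^\theta$ normalises $\fk'$. So $K=(C^\theta)^\circ\ltimes\exp\fk'$ is a compact open subgroup, contained in the parahoric subgroup with Lie algebra $\cL_{\geq0}$. Its Lie algebra contains $\fj$, so $\ind K\leq-\vol\fj$.

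By Lemma \ref{l:stable}, the algebra $\fk'$ acts on $E_0$ by scalars, and $E_0$ contains an irreducible $\fc^\theta$-submodule. The derived group of $(C^\theta)^\circ$ is trivial in case (A) and equals $\prod\mathrm{SL}_{m_j}$ in case (B). As it is simply connected, this submodule has the form $\psi\otimes W$, where $\psi$ is a character and $W$ is an algebraic representation of $K$.

The $\hfg$-submodule of $N$ which it generates is a non-zero quotient of $\Ind(\psi\otimes W)$. It is therefore $(K,\psi)$-equivariant, and it has central character $\chi$. Lemma \ref{l:volume} gives the required bound.
\end{proof}

\subsection{Proof of the main theorem}
Proposition \ref{p:lower} gives $a(\sigma)\leq\Cond(\chi)$. In case (A) we have $\dim\fc^\theta=r_\sigma$, so Proposition \ref{p:upper} gives the upper bound in part (1). The two bounds coincide when $\sigma$ is regular, which proves part (2). In case (B) we have $\dim\fc^\theta=\dim H^0(\Ad\sigma)$, so Proposition \ref{p:upper} gives $\Cond(\chi)\leq a(\sigma)$. This proves part (3). \qed

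\end{document}
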